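# Generic smooth tangles and their smooth structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tame tangles are manifolds embedded in a cube compatibly with its tower of coordinate projections. Dorn and Douglas classified them by finite combinatorial objects. They conjectured that, in every dimension, smooth embeddings are generically tame tangles, and that the combinatorial object determines the smooth structure. We prove the first conjecture in a strong form: it holds on a $C^\infty$-open and dense set of embeddings, on which the combinatorial type is locally constant. We disprove the second conjecture in every dimension at least 7 and every codimension at least 5. After stabilization, the combinatorial type of a generic tangle is in fact shared by all smoothings of its PL manifold. In codimension at most 2 the second conjecture holds, except possibly for 4-manifolds.

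# Introduction

A Morse function describes a closed manifold by finitely many critical points. An embedding in $\mathbb R^n$ provides a whole tower of maps, to $\mathbb R^n,\mathbb R^{n-1},\dots,\mathbb R$, and one may hope for a finite description of the entire tower. The natural equivalences here are the *framed homeomorphisms*, which respect all the coordinate projections.

Dorn and Douglas [DD] defined a class of topological embeddings, the *tame tangles*, and proved that their framed homeomorphism classes correspond bijectively to finite objects called *tangle trusses*. They observed that smooth manifolds of dimension at most 4 can be presented in this way. In this paper we ask which smooth embeddings their classification covers, and how much of the smooth structure it retains.

## I.1 Overview

Write $\mathbb I^n=(-1,1)^n$. A *tame smooth tangle* is a closed smooth submanifold of $\mathbb I^n$ that is a tame tangle. The following two conjectures appear in [DD, §3.4.4], and in an earlier form in [FCT].

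* **Genericity.** Tame smooth tangles are dense among the smooth embeddings of any closed manifold.
* **Faithfulness.** Framed homeomorphic tame smooth tangles are diffeomorphic.

The first is posed for the compact-open topology, with the suggestion that an open and dense version should hold in the $C^\infty$ topology.

**Definition 1** (Framed stability). A smooth embedding $f:M\hookrightarrow\mathbb I^n$ of a closed manifold is *framed stable* if $f'(M)$ is framed homeomorphic to $f(M)$ for all $f'$ in some $C^\infty$-neighborhood of $f$. We then call $f(M)$ framed stable too.

**Theorem 2** (Smooth embeddings are generically tame tangles). *Let $M$ be a closed smooth $m$-manifold, with $m<n$. The framed stable embeddings $M\hookrightarrow \mathbb I^n$ form an open and dense set in the $C^\infty$ topology. Each of them is a tame tangle, whose canonical PL structure is PL homeomorphic to a smooth triangulation of $M$.*

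Thus the classification of [DD] applies to generic smooth embeddings in all dimensions and codimensions. The resulting tangle truss is unchanged by small perturbations, and it determines the PL type of the manifold. Faithfulness, however, fails.

**Theorem 3** (Framed homeomorphism forgets smooth structure).

1. *For all $m\ge7$ and $n\ge m+5$ there are tame smooth $m$-tangles in $\mathbb I^n$ that are framed homeomorphic but not diffeomorphic. In $\mathbb I^{12}$, a single framed homeomorphism class contains smooth embeddings of all homotopy 7-spheres.*
2. *Let $W\subset\mathbb I^n$ be framed stable, and let $M$ be any closed smooth $m$-manifold PL homeomorphic to $W$. Then $W\times0\subset\mathbb I^{n+2m}$ is framed homeomorphic to a tame smooth tangle diffeomorphic to $M$.*

In particular, any diffeomorphism invariant that is determined by the trusses of all tame smooth tangles is a PL invariant. Some restriction on dimension and codimension in part 1 is necessary.

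**Theorem 4** (Cases of faithfulness). *Framed homeomorphic tame smooth $m$-tangles in $\mathbb I^n$ are diffeomorphic if $n\le m+2$ and $m\ne4$. They are also diffeomorphic if both are framed stable and $m\le6$.*

## I.2 Related work

**Tangles.** Genericity for PL embeddings is observed in [DD, §3.1.5]. We know of no earlier resolution of either smooth conjecture.

**Stability.** Density of topologically stable maps is the Thom–Mather theorem [GWPL]. The closest result to the stability assertion of Theorem 2 is Nakai's extension of that theorem to convergent diagrams of proper maps [Na]. Our proof uses neither. It eliminates one variable at a time, an idea that goes back to Zariski equisingularity and to Varchenko's work on map germs [Va]. It passes from smooth to polynomial data by division, as in the usual proofs of versality. Thom's lemma and the triangulation procedure in §2.1 are standard real algebraic geometry [BCR].

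**Singular smooth homeomorphisms.** Scharlemann and Siebenmann [SS] record that a twisted sphere admits a smooth homeomorphism to the standard sphere, and state the analogous fact for smoothings of any PL manifold. Proposition 3.5 is a version of this fact, for which we give a proof. Our counterexamples combine such maps with framed shears. The codimension is controlled through the Gromoll filtration [Gr] and Cerf's theorem [Ce].

## I.3 Outlook

We do not decide faithfulness in all cases. The main gaps are codimensions 3 and 4, and the case where both tangles are framed stable and $m\ge7$. Our counterexamples use infinitely flat singularities, so they do not settle the latter case. See §3.4.

## I.4 Reader's guide

Section 1 recalls definitions and gives two tools: a PL criterion for tame tangles, and a way to build framed homeomorphisms one coordinate at a time. Section 2 proves Theorem 2. Section 3 proves Theorems 3 and 4.

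# 1. Tangles and markings

We recall what is needed from [DD] and from semialgebraic geometry, and then set up the two tools.

## 1.1 Recollections

**Notation 1.1** (Framed homeomorphisms). Smooth means $C^\infty$. Put $\mathbf I^n=[-1,1]^n$, and let $\pi_k$ be the projection to the first $k$ coordinates. A homeomorphism is *framed* if it has the form
$$h(x)=\big(h_1(x_1),\,h_2(x_1,x_2),\,\dots,\,h_n(x_1,\dots,x_n)\big)$$
with each $h_k$ strictly increasing in $x_k$. Two subsets of $\mathbb I^n$ are *framed homeomorphic* if a framed homeomorphism of $\mathbb I^n$ carries one to the other. For compact subsets we may use $\mathbb R^n$, or a larger box, in place of $\mathbb I^n$. To see this, conjugate by a coordinatewise homeomorphism that fixes both subsets.

**Recollection 1.2** (Tame tangles [DD, §3.1.1]). An $m$-manifold $W\subset\mathbb I^n$ stratifies the cube by the components of $W$ and of its complement. It is *tame* if this stratification is refined by a mesh. By descending induction on $k\le m$, a point $x\in W$ is *$k$-transversal* if:

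* it is not $j$-transversal for any $j>k$;
* it lies on the axis $\mathbb I^k\times0$ of a tame framed neighborhood $\mathbb I^k\times\mathbb I^{n-k}$, in which $W$ is the product of $\mathbb I^k$ with the cone on a tame sphere $S^{m-k-1}\subset\partial\mathbf I^{n-k}$;
* each point of $W$ in this neighborhood and off the axis is $j$-transversal for some $j>k$.

A *tame tangle* is a tame $W$ each of whose points is $k$-transversal for some $k$. These notions are invariant under framed homeomorphism.

We will not need the definition of a mesh, only the following facts from [DD, §2.1.3]. Compact polyhedra in $\mathbb I^n$, PL links and PL framed neighborhoods are tame. A tame stratification has a unique framed PL structure, which is represented by any polyhedron framed homeomorphic to it. This is the *canonical PL structure* in Theorem 2.

**Recollection 1.3** (Semialgebraic geometry). We use three results.

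* Sets defined by first-order formulas over $\mathbb R$ are semialgebraic (Tarski–Seidenberg [BCR]).
* Every closed smooth manifold is diffeomorphic to a semialgebraic smooth submanifold of a Euclidean space (Nash; see [BCR, Ch. 14]). Polynomial approximation then shows that embeddings $M\hookrightarrow\mathbb I^n$ with semialgebraic image are $C^\infty$-dense.
* Semialgebraically homeomorphic compact polyhedra are PL homeomorphic (Shiota–Yokoi [SY]).

## 1.2 A PL criterion

**Definition 1.4** (Well-positioned manifolds). Let $P\subset\mathbb I^n$ be a polyhedron that is a closed PL $m$-manifold. For $x\in P$, let $\tau(x)$ be the largest $k$ for which some germ of framed PL homeomorphism $(\mathbb R^n,0)\to(\mathbb R^n,x)$ carries $\mathbb R^k\times C$ to $P$, where $C\subset\mathbb R^{n-k}$ is a polyhedral cone. (The value $k=0$ is always possible.) We call $P$ *well-positioned* if, for each $k$, the projection $\pi_k$ has finite fibers on $\{\tau\le k\}$.

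**Lemma 1.5** (PL criterion). *A well-positioned $P$ is a tame tangle, and $P\times0\subset\mathbb I^{n+r}$ is again well-positioned.*

*Proof.* Let $\tau(x)=k$ and choose a chart $\mathbb R^k\times C$ at $x$. Every point $(u,z)$ of $\mathbb R^k\times C$ has $\tau\ge k$, since $C$ is a cone near $z$. Translations of $u$ and dilations of $z$ are framed PL symmetries of $\mathbb R^k\times C$. So if $\tau(u,z)=k$ for some $z\ne0$, then $\tau=k$ along a segment of points $(0,\lambda z)$. This segment lies in one fiber of $\pi_k$, which is excluded. Hence $\tau>k$ off the axis.

The link of $C$ is the link in $P$ of a $k$-simplex lying in the axis, so it is a PL $(m-k-1)$-sphere. Restricting the chart to a small box, with side lengths $\epsilon_1\ll\dots\ll\epsilon_n$, gives a tame framed neighborhood. Descending induction on $\tau$ now shows that each $x$ is $j$-transversal for some $j\ge\tau(x)$. Indeed, either $x$ is $j$-transversal for some $j>k$, or this neighborhood shows that it is $k$-transversal.

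Finally, $\tau$ does not decrease on passing from $P$ to $P\times0$. ∎

## 1.3 Markings and sign tables

Let $Y$ be a compact polyhedron and $J$ a compact interval.

**Definition 1.6** (Markings). A *marking* is a closed set $R\subset Y\times J$ containing $Y\times\partial J$, such that $R\to Y$ is open and has finite fibers $R_y$. A *matching* of two markings is a homeomorphism $\mu:R\to R'$ over $Y$ that is increasing on fibers.

**Lemma 1.7** (Extending matchings). *A matching $\mu$ extends to a fiberwise increasing homeomorphism of $Y\times J$ over $Y$. The extension can be chosen semialgebraic if $\mu$ is semialgebraic. If $R$ and $R'$ are polyhedra, it can be chosen PL.*

*Proof.* Extend $\mu$ affinely between consecutive points of each fiber. This gives a bijection $h$, which is semialgebraic if $\mu$ is. By compactness it suffices to check continuity.

Let $(y_\nu,t_\nu)\to(y,t)$, and write $t_\nu=(1-\theta_\nu)a_\nu+\theta_\nu b_\nu$, with $a_\nu<b_\nu$ consecutive in $R_{y_\nu}$ and $\theta_\nu\in[0,1]$. On a subsequence these converge to $a,b,\theta$. Since $R$ is closed, $a,b\in R_y$. Since $R\to Y$ is open, no point of $R_y$ lies strictly between them. Thus $h$ is affine on $y\times[a,b]$, and continuity of $\mu$ gives $h(y_\nu,t_\nu)\to h(y,t)$.

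In the polyhedral case, triangulate $Y$ so that over each open simplex both markings are disjoint unions of affine graphs. The graphs and the bands between them decompose $Y\times J$, in two ways, into convex cells whose boundaries are unions of cells. The matching identifies the two incidence posets. In each cell choose a point over the barycenter of its projection, and form the derived triangulations. The resulting simplicial isomorphism commutes with the projection to $Y$ and is the required extension. ∎

**Definition 1.8** (Sign tables). A *family* over $Y$ is a finite list of functions $f_i:Y\times J\to\mathbb R$, smooth in $t\in J$ and with all $t$-derivatives continuous, together with integers $e_i\ge0$ such that $\partial_t^{e_i}f_i$ has no zeros.

Its *sign vector* at $(y,t)$ lists the signs of all $\partial_t^jf_i$ with $0\le j\le e_i$. Let $R$ be the union of $Y\times\partial J$ with the set where the sign vector has a zero entry. By Rolle's theorem, the size of $R_y$ is bounded in terms of the $e_i$. The *sign table* at $y$ is the sequence of sign vectors on the successive points of $R_y$ and the intervals between them.

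To *relax* a sign vector is to replace its strict inequalities by weak ones.

**Lemma 1.9** (Thom's lemma in families).

1. *If a sign vector has a zero entry, then for each $y$ at most one $t$ satisfies its relaxation.*
2. *The set $R$ is a marking.*
3. *If two families, with the same indices and the same $e_i$, have equal sign tables at every $y$, then the increasing bijections $R_y\to R'_y$ form a matching. Its extensions from Lemma 1.7 preserve sign vectors.*

*Proof.* (1) Impose the relaxed conditions on $\partial_t^jf_i$ in order of decreasing $j$. At each stage the function is strictly monotone on the interval cut out so far. The solution set is therefore an interval, possibly empty, and an equation reduces it to at most one point.

(2) Only openness needs proof. An interior point of $R_y$ is a simple zero of some $\partial_t^jf_i$, and such a zero persists for nearby $y$.

(3) Let $(y_\nu,a_\nu)\to(y,a)$ in $R$, and let $a'_\nu$ correspond to $a_\nu$. Pass to a subsequence on which $a'_\nu\to a'$ and the sign vector $s$ at $(y_\nu,a_\nu)$ is constant. If infinitely many $a_\nu$ are endpoints, then $a'=a$ is that endpoint. Otherwise $s$ has a zero entry. Both $a'$ and the point corresponding to $a$ satisfy the relaxation of $s$ for the second family, so they agree by (1). This proves continuity. The last assertion follows from equality of the tables. ∎

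# 2. Generic smooth tangles

We first show that a semialgebraic submanifold becomes a tame tangle after a small linear change of coordinates. We then show that the framed homeomorphism type is locally constant on an open dense set of embeddings. Together these facts give Theorem 2.

## 2.1 Semialgebraic tangles

**Proposition 2.1** (Semialgebraic submanifolds in generic coordinates). *Let $W\subset\mathbb I^n$ be a closed semialgebraic smooth submanifold of dimension $m<n$. There are $g\in GL_n(\mathbb R)$, arbitrarily close to the identity, such that $gW$ is framed homeomorphic to a well-positioned PL manifold $P$. Moreover $P$ is PL homeomorphic to a smooth triangulation of $W$.*

*Proof.* **Step 1: A tower of polynomials.** Choose a finite set $\mathcal P_n$ of nonzero polynomials whose signs determine membership in $W$. Suppose that $\mathcal P_k\subset\mathbb R[x_1,\dots,x_k]$ has been chosen. A small generic substitution $x_i\mapsto x_i+a_ix_k$, for $i<k$, gives each of its members a nonzero constant leading coefficient in $x_k$. Apply this substitution also to $W$ and to the sets $\mathcal P_j$ with $j>k$.

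By Tarski–Seidenberg there is a finite set $\mathcal P_{k-1}$ of nonzero polynomials whose signs at $y\in\mathbb R^{k-1}$ determine the sequence of signs taken along $y\times\mathbb R$ by the members of $\mathcal P_k$ and their $x_k$-derivatives. Later substitutions involve fewer variables and preserve these properties. Continue down to $k=1$, and write $W$ again for the moved manifold.

Choose successively compact intervals $J_k\supset[-1,1]$, and put $B_k=J_1\times\dots\times J_k$. We take $J_k$ so large that its interior contains all real roots, over $B_{k-1}$, of the members of $\mathcal P_k$ and their nonzero $x_k$-derivatives. Then $\mathcal P_k$ is a family over $B_{k-1}$, with the degrees in $x_k$ as the integers $e_i$.

Let $\sigma_k$ be its sign vector, and let $\Delta_k\subset B_k$ be the set where $\sigma_k$ has a zero entry. We have arranged that:

* $\sigma_{k-1}(y)$ determines the sign table of $\mathcal P_k$ at $y$;
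* $\sigma_k$ is locally constant off the closed set $\Delta_k$;
* $\Delta_k\to B_{k-1}$ has finite fibers.

**Step 2: Triangulation.** We construct semialgebraic framed homeomorphisms $H_k$ of $B_k$, each covering the previous one, such that $\sigma_k\circ H_k^{-1}$ is constant on the open simplices of a triangulation.

Given $H_{k-1}$, pull the family $\mathcal P_k$ back along $H_{k-1}^{-1}$. Over an open simplex its sign table is constant. There the marking $R$ consists of the graphs of functions $\xi_1<\dots<\xi_r$, each with constant sign vector. By Lemma 1.9(1), each $\xi_i$ is continuous and extends continuously to the closed simplex. Over an open face, the extension is one of the functions belonging to that face.

Subdivide barycentrically, and over each new simplex replace each $\xi_i$ by the affine function with the same values at the vertices. These replacements agree over common faces. They remain strictly ordered over each new open simplex, because one of its vertices lies in the old open simplex containing it. We obtain a polyhedral marking $R'_k$ and a semialgebraic matching $R\to R'_k$. Lemma 1.7 gives $H_k$. The graphs and bands of $R'_k$ are convex cells, and we triangulate them.

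Put $P=H_n(W)$. This is a compact polyhedron in the interior of $B_n$, which we may rescale to the cube.

The manifold $W$ has a semialgebraic smooth triangulation. To obtain one, take a close secant approximation of any smooth triangulation [Mu, §§8–10] and compose it with the nearest-point retraction onto $W$. By Shiota–Yokoi, $P$ is PL homeomorphic to this triangulation. In particular $P$ is a PL manifold.

**Step 3: Position.** Transport each $\sigma_k$ and $\Delta_k$ by $H_k$. We claim that for $x\in P$,
$$\pi_k(x)\notin\Delta_k\quad\Longrightarrow\quad\tau(x)\ge k. \tag{2.1}$$

Choose a closed box $U$ around $u_0=\pi_k(x)$ on which $\sigma_k$ is constant. For $j=k,\dots,n$ we construct framed PL homeomorphisms $\theta_j$ of $U\times J_{k+1}\times\dots\times J_j$, over $U$, with
$$\sigma_j(\theta_j(u,z))=\sigma_j(u_0,z).$$
Start with $\theta_k=\mathrm{id}$. Given $\theta_{j-1}$, pull $R'_j$ back along $\theta_{j-1}$ and along $(u,z)\mapsto(u_0,z)$. The two resulting markings are polyhedral. Up to the fiberwise homeomorphisms given by $H_j$, they come from families with equal sign tables. Lemma 1.9(3) matches them, and the PL case of Lemma 1.7 gives $\theta_j$.

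The map $\theta_n$ identifies $P$ over $U$ with the product of $U$ and a polyhedron. This proves (2.1).

Consequently, if $\tau(x)\le k$, then $\pi_j(x)\in\Delta_j$ for every $j>k$. Each $\Delta_j\to B_{j-1}$ has finite fibers, so there are only finitely many such $x$ over any point of $B_k$. Thus $P$ is well-positioned. ∎

## 2.2 Stability of sign patterns

The next lemma will replace a smooth perturbation by one that is polynomial in the last coordinate.

**Lemma 2.2** (Division along an interval). *Let $Y$ be a compact box, and let $q,\delta\in C^\infty(Y\times J)$, where $\partial_t^eq$ has no zeros. Then $\delta=r+qs$, where $s$ is smooth and $r$ is a polynomial in $t$ of degree less than $e$ with coefficients in $C^\infty(Y)$.*

*Proof.* By a partition of unity on $Y$, it suffices to work near $y_0\times J$. Extend $q$ and $\delta$ smoothly beyond the box. By Rolle's theorem, $q(y_0,\cdot)$ has finitely many zeros $t_i\in J$, whose multiplicities $m_i$ sum to at most $e$.

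The Malgrange preparation and division theorems [GG, Ch. IV] give, near $(y_0,t_i)$,
$$q=p_i\cdot(\text{a nowhere zero smooth function}),\qquad \delta=r_i+p_is_i .$$
Here $s_i$ is smooth, $p_i$ and $r_i$ are polynomials in $t$ with smooth coefficients, $p_i$ is monic, and $p_i(y_0,t)=(t-t_i)^{m_i}$. The $p_i$ are pairwise coprime for $y$ near $y_0$. The Chinese remainder theorem gives a polynomial $r$ of degree less than $\sum m_i$, with smooth coefficients, such that $r\equiv r_i$ modulo $p_i$ for all $i$. Then $(\delta-r)/q$ extends smoothly to a neighborhood of $y_0\times J$. ∎

**Definition 2.3** (Stable sign patterns). Let $\mathcal Q$ be a finite set of nonzero polynomials on $\mathbb R^N$. Two maps $\phi,\phi'\in C^\infty(\mathbf I^k,\mathbb R^N)$ are *$\mathcal Q$-equivalent* if some framed homeomorphism $h$ of $\mathbf I^k$ satisfies
$$\operatorname{sgn}Q(\phi'(h(x)))=\operatorname{sgn}Q(\phi(x))\qquad\text{for all }Q\in\mathcal Q,\ x\in\mathbf I^k .$$
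A map is *$\mathcal Q$-stable* if its equivalence class is a neighborhood of it.

**Theorem 2.4** (Density of stable sign patterns). *For all $k$, $N$ and $\mathcal Q$, the $\mathcal Q$-stable maps are dense in $C^\infty(\mathbf I^k,\mathbb R^N)$.*

*Proof.* We induct on $k$, simultaneously for all $N$ and $\mathcal Q$. For $k=0$, a point at which no member of $\mathcal Q$ vanishes is stable.

Let $k\ge1$, write points of $\mathbf I^k$ as $(y,t)$, and let $\mathcal U$ be a nonempty open set of maps. We may assume that $\mathcal Q$ is nonempty and contains no constants. Put $\Pi=\prod_{Q\in\mathcal Q}Q$.

**Step 1: Bounding the order of vanishing.** Choose a polynomial map in $\mathcal U$ and add $\epsilon t^dv$ to it. Here $d\ge1$ exceeds its degree in $t$, the vector $v$ is not a zero of the top homogeneous part of $\Pi$, and $\epsilon>0$ is small. Call the result $\phi_0\in\mathcal U$.

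Each $Q\circ\phi_0$ has degree $e_Q=d\deg Q$ in $t$, with constant leading coefficient. The same holds for $\Pi\circ\phi_0$, with degree $e=d\deg\Pi\ge d$. Shrink $\mathcal U$ around $\phi_0$ so that, for every $\phi\in\mathcal U$, the functions
$$\partial_t^{e_Q}(Q\circ\phi)\quad(Q\in\mathcal Q),\qquad\partial_t^e(\Pi\circ\phi) \tag{2.2}$$
have no zeros. These integers are fixed for the rest of the proof.

**Step 2: Perturbations that are polynomial in $t$.** Let $E$ be the finite-dimensional space of polynomial maps $\mathbb R\to\mathbb R^N$ of degree at most $e$. For $c:\mathbf I^{k-1}\to E$, put $\hat c(y,t)=c(y)(t)$.

Let $E_0\subset E$ consist of those $\gamma$ for which no $\partial_t^{e_Q}(Q\circ\gamma)$ has a zero in $[-1,1]$. On $E_0$, the sign table of $(Q\circ\gamma)_{Q\in\mathcal Q}$ takes finitely many values, each on a semialgebraic set. It is therefore determined by the signs of a finite set $\mathcal Q'$ of nonzero polynomials on $E$.

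The set of smooth $c$ with $\hat c\in\mathcal U$ is open, and it is nonempty because of $\phi_0$. By induction it contains a $\mathcal Q'$-stable $c$. Put $\phi=\hat c$.

For $c'$ near $c$, there is a framed homeomorphism $h'$ of $\mathbf I^{k-1}$ such that $c(y)$ and $c'(h'(y))$ have the same sign table for all $y$. Lemmas 1.9 and 1.7 lift $h'$ to a framed homeomorphism of $\mathbf I^k$ preserving signs. Hence
$$\widehat{c'}\text{ is }\mathcal Q\text{-equivalent to }\phi\text{ for all }c'\text{ near }c. \tag{2.3}$$

**Step 3: Arbitrary perturbations.** Suppose that $\phi_\nu\to\phi$ and that no $\phi_\nu$ is $\mathcal Q$-equivalent to $\phi$. We place a subsequence on a smooth curve of maps. Choose bump functions $\chi_\nu$ on $(0,\infty)$, with disjoint supports and $\chi_\nu(1/\nu)=1$. After passing to a subsequence that converges fast enough, the series
$$\Phi_\lambda=\phi+\sum_\nu\chi_\nu(\lambda)(\phi_\nu-\phi)$$
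defines a smooth function of $(\lambda,y,t)$ for $\lambda\in[0,1]$. It satisfies $\Phi_0=\phi$ and $\Phi_{1/\nu}=\phi_\nu$.

Write $\Phi_\lambda-\phi=\lambda\delta$ with $\delta$ smooth, and restrict to an interval $[0,\lambda_0]$ on which $\Phi_\lambda\in\mathcal U$. By (2.2), Lemma 2.2 applies to each component of $\delta$, with parameters $(\lambda,y)$. It gives $\delta=r+\Pi(\Phi_\lambda)s$. Therefore
$$\phi+\lambda r=\Phi_\lambda-\lambda\,\Pi(\Phi_\lambda)\,s .$$
The left side is $\widehat{c_\lambda}$ for smooth maps $c_\lambda:\mathbf I^{k-1}\to E$, and $c_\lambda\to c$ in $C^\infty$ as $\lambda\to0$.

Each $Q\in\mathcal Q$ is Lipschitz on bounded sets and divides $\Pi$. So there is a constant $C$ with
$$|Q(\widehat{c_\lambda})-Q(\Phi_\lambda)|\le C\lambda\,|Q(\Phi_\lambda)|$$
throughout $\mathbf I^k$. When $C\lambda<1$, the functions $Q(\widehat{c_\lambda})$ and $Q(\Phi_\lambda)$ have the same sign at every point. By (2.3), $\Phi_\lambda$ is then $\mathcal Q$-equivalent to $\phi$ for all small $\lambda$, a contradiction. Thus $\phi\in\mathcal U$ is $\mathcal Q$-stable. ∎

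## 2.3 Stability of embeddings

*Proof of Theorem 2.* Framed stability is an open condition by definition. To prove density, let $\mathcal V$ be a nonempty open set of embeddings. Choose $f_0\in\mathcal V$ with semialgebraic image $Z$, and a set $\mathcal Q$ of polynomials whose signs determine membership in $Z$.

By Theorem 2.4 there is a $\mathcal Q$-stable $\phi:\mathbf I^n\to\mathbb R^n$ arbitrarily close to the inclusion. If it is close enough, then $\phi$ is an embedding, $Z\subset\phi(\mathbb I^n)$, and $f=\phi^{-1}f_0$ lies in $\mathcal V$.

We show that $f$ is framed stable. Let $\rho$ be the projection from a tubular neighborhood of $f(M)$ to $M$, and let $\chi$ be a cutoff function supported in that neighborhood and equal to 1 on $f(M)$. For $f'$ near $f$, the formula
$$\psi(x)=x+\chi(x)\,(f'-f)(\rho(x))$$
defines a diffeomorphism of $\mathbf I^n$ near the identity, with $\psi f=f'$. So $\phi\psi^{-1}$ is $\mathcal Q$-equivalent to $\phi$. The preimages of $Z$ under these two maps are $f'(M)$ and $f(M)$, which are therefore framed homeomorphic.

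Now let $f$ be any framed stable embedding. Every neighborhood of $f$ contains an embedding with semialgebraic image, together with all sufficiently small linear changes of it. By Proposition 2.1, $f(M)$ is framed homeomorphic to a well-positioned PL manifold, which is PL homeomorphic to a smooth triangulation of $M$. Lemma 1.5 completes the proof. ∎

**Observation 2.5** (Stabilization). The same argument and Lemma 1.5 show that if $W\subset\mathbb I^n$ is framed stable, then $W\times0\subset\mathbb I^{n+r}$ is a tame smooth tangle for every $r$.

**Remark 2.6** (The set of all tame smooth tangles is not open). A convex plane curve with an infinitely flat minimum of $x_1$ is a tame tangle. It is a $C^\infty$-limit of curves containing a segment on which $x_1$ is constant, and these are not tame tangles. So in general one can only ask, as in Theorem 2, that the tame smooth tangles contain an open dense set.

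# 3. Smooth structures

A smooth injective map can fail to be an immersion. We repair this by adding later coordinates, which a framed shear then removes again. This produces the examples in Theorem 3. We then prove Theorem 4 and list the remaining cases.

## 3.1 Twisting by exotic spheres

**Recollection 3.1** (The Gromoll filtration). Let $d=j+k+1\ge7$. A $j$-parameter family of diffeomorphisms of $D^k$ is a diffeomorphism of $D^{j+k}$, which can be used to glue two $d$-disks. This defines a homomorphism
$$\pi_j\operatorname{Diff}_\partial(D^k)\longrightarrow\pi_0\operatorname{Diff}_\partial(D^{d-1})\cong\Theta_d$$
to the group of homotopy spheres [Gr], [CSS, §1]. We say that the spheres in its image *come from $D^k$*. By Cerf's pseudo-isotopy theorem [Ce], every element of $\Theta_7\cong\mathbb Z/28$ comes from $D^5$.

**Proposition 3.2** (Twisting within a framed homeomorphism class). *Let $\Sigma\in\Theta_d$ come from $D^k$. Let $W\subset\mathbb I^{m+q}$ be a closed smooth $m$-dimensional submanifold, with $q\ge k$. Suppose that $A\cong Y\times\mathbb R^d$ is an open subset of $W$, with $Y$ a closed manifold, such that*

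* *$\pi_m$ restricts to a smooth embedding of $A$, and*
* *$\pi_{m+1}(A)$ is disjoint from $\pi_{m+1}(W\setminus A)$.*

*Let $W_\Sigma$ be obtained from $W$ by replacing $Y\times\mathbb R^d$ with $Y\times(\mathbb R^d\#\Sigma)$. Then $W_\Sigma$ has a smooth embedding in $\mathbb I^{m+q}$ whose image is framed homeomorphic to $W$.*

*Proof.* **Step 1: A smooth homeomorphism of corank $k$.** Represent $\Sigma$ by a smooth family $\gamma_s$, $s\in S^j$, of diffeomorphisms of $\mathbb R^k$ supported in the unit ball. We take $\gamma_s$ to be the identity for $s$ near the base point. On $\mathbb R^d=\mathbb R^{j+1}\times\mathbb R^k$, use the parametrized Alexander trick to define
$$G(u,z)=\big(u,\ |u|\,\gamma_{u/|u|}(z/|u|)\big),\qquad G(0,z)=(0,z).$$
This homeomorphism is homogeneous of degree one. It is the identity where $|z|\ge|u|$, and it is a diffeomorphism away from the origin. On the sphere of rays it induces the gluing diffeomorphism of Recollection 3.1.

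Change the smooth structure of $W$ along $Y\times0$ by declaring $\mathrm{id}\times G:Y\times\mathbb R^d\to A$ to be a diffeomorphism. After replacing $\gamma$ by its inverse if necessary, the resulting manifold is $W_\Sigma$.

Choose a smooth nondecreasing $\eta:[0,\infty)\to[0,1]$ that is flat at 0, positive elsewhere, and equal to 1 on $[1,\infty)$. Put
$$\Lambda(u,w)=\big(u,\ \eta(|u|^2+|w|^2)\,w\big).$$
This is a compactly supported homeomorphism of $\mathbb R^d$, and a diffeomorphism away from the origin. By homogeneity, the derivatives of $G$ grow at most polynomially near the origin, and $|G(x)|$ is comparable to $|x|$. Hence $\Lambda G$ is smooth, and its derivative at the origin is $(u,z)\mapsto(u,0)$.

Define $g:W_\Sigma\to W$ to be $\mathrm{id}\times\Lambda$ on $A$ and the identity elsewhere. It is a smooth homeomorphism and a local diffeomorphism off $Y\times0$. Along $Y\times0$, the kernel of $dg$ consists of the $z$-directions of the new chart.

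**Step 2: Restoring the rank.** In the new chart put $e=\chi(u,z)\,z\in\mathbb R^k\subset\mathbb R^q$, where $\chi$ has compact support and equals 1 near the origin. Extend $e$ by zero. For $\epsilon>0$ consider
$$f=g+\epsilon\,(0,e):W_\Sigma\to\mathbb R^m\times\mathbb R^q .$$
On $A$ we have $\ker d(\pi_mf)=\ker dg$, and $de$ is injective on this kernel. Off the support of $e$ we have $f=g$. So $f$ is an immersion.

**Step 3: The shear.** For $a\in\pi_m(A)$, let $p(a)\in A$ be the point over $a$. Let $s(a)$ be its $(m+1)$st coordinate, and put $E(a)=e(g^{-1}(p(a)))$. The function $E$ is continuous, with compact support in the open set $\pi_m(A)$.

Choose a bump function $\kappa$ with $\kappa(0)=1$, and define
$$h(a,w)=\big(a,\ w+\epsilon\,\kappa(w_1-s(a))\,E(a)\big),$$
with $h(a,w)=(a,w)$ for $a\notin\pi_m(A)$. By the second hypothesis on $A$, the map $h$ fixes $W\setminus A$ if the support of $\kappa$ is small enough. Then $f=hg$.

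For small $\epsilon$, the $(m+1)$st component of $h$ is strictly increasing in $w_1$. The later coordinates are translated by functions of $(a,w_1)$. So $h$ is a framed homeomorphism of $\mathbb R^{m+q}$, and $f$ is an embedding with image $h(W)$. For small $\epsilon$ this image lies in the cube. ∎

*Proof of Theorem 3(1).* Put $r=m-7$, and embed the torus $T^r$ in $\mathbb I^m$ with trivial normal bundle. The boundary of its tubular neighborhood in $\mathbb I^{m+1}$ is a hypersurface $T^r\times S^7$. If $D\subset S^7$ is a small open disk around the north pole, then $\pi_m$ embeds $T^r\times\overline D$. This is an open condition, so by Theorem 2 we may perturb the hypersurface to a framed stable $W_0$ with the same property.

By Observation 2.5, $W=W_0\times0\subset\mathbb I^n$ is a tame smooth tangle. Since $\pi_{m+1}$ is injective on $W$, Proposition 3.2 applies with $A=T^r\times D$ and $k=5$. Thus for each $\Sigma\in\Theta_7$, the manifold $T^r\times\Sigma$ has a smooth embedding framed homeomorphic to $W$. This embedding is a tame tangle because $W$ is. The case $r=0$ gives the assertion about $\mathbb I^{12}$.

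It remains to recall why $T^r\times\Sigma\cong T^r\times S^7$ implies $\Sigma\cong S^7$. After composing with a linear automorphism of $T^r$, we may assume the diffeomorphism induces the identity on fundamental groups. It then lifts to infinite cyclic covers, and gives an h-cobordism between $T^{r-1}\times\Sigma$ and $T^{r-1}\times S^7$. Free abelian groups have trivial Whitehead group, so these manifolds are diffeomorphic by the s-cobordism theorem. Now induct on $r$. ∎

## 3.2 Realizing all smoothings

Throughout this subsection $M$ is a closed smooth $m$-manifold.

**Lemma 3.3** (Shearing). *If $g:M\to\mathbb I^n$ is smooth and injective, then $g(M)\times0\subset\mathbb I^{n+2m}$ is framed homeomorphic to the image of a smooth embedding of $M$.*

*Proof.* Choose a smooth embedding $e:M\hookrightarrow\mathbb I^{2m}$. Then $(g,e)$ is a smooth embedding. By Tietze's theorem, $eg^{-1}$ extends to a continuous map $E:\mathbb R^n\to\mathbb R^{2m}$. The framed homeomorphism $(x,z)\mapsto(x,z+E(x))$ carries $g(M)\times0$ to $(g,e)(M)$. ∎

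**Lemma 3.4** (Flattening). *Let $u_1,\dots,u_r:M\to[0,\infty)$ be continuous functions, each smooth where it is positive. There is a smooth $\eta:[0,\infty)\to[0,\infty)$, with $\eta(0)=0$ and $\eta'>0$ on $(0,\infty)$, such that every $\eta\circ u_i$ is smooth.*

*Proof.* Let $\eta_j$ be smooth, zero on $[0,1/j]$, and with positive derivative beyond. Each $\eta_j\circ u_i$ is smooth. Take $\eta=\sum_j\epsilon_j\eta_j$, with $\epsilon_j>0$ so small that this series and the series $\sum_j\epsilon_j\,\eta_j\circ u_i$ all converge in $C^\infty$. ∎

**Proposition 3.5** (Smooth homeomorphisms onto polyhedra; cf. [SS]). *Let $K$ be a simplicial complex in $\mathbb R^n$ that smoothly triangulates $M$. There is a homeomorphism $M\to|K|$ that is smooth as a map to $\mathbb R^n$.*

*Proof.* Identify $|K|$ with $M$ by the triangulation. The barycentric coordinate $\beta_v$ of a vertex $v$ is continuous on $M$ and smooth on each closed simplex. It is therefore locally Lipschitz. Let $O_v=\{\beta_v>0\}$.

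For a vertex $w$, consider the flow that multiplies $\beta_w$ by $e^s$ and then renormalizes. It preserves each open simplex. Its generator $X_w$ is tangent to all faces, so it is a continuous vector field on $M$. The function $X_w\log\beta_v=\delta_{vw}-\beta_w$ is continuous on $O_v$.

**Step 1: Smoothing the logarithms.** Fix $0<\epsilon<1/(2m+2)$. There are smooth functions $\ell_v$ on $O_v$ such that $a_v=\ell_v-\log\beta_v$ satisfies
$$|a_v|<1,\qquad|X_wa_v|<\epsilon\quad\text{for all }w. \tag{3.1}$$

This is Friedrichs' mollifier argument. In a chart, suppose that $u$ is Lipschitz and that $X$ and $Xu$ are continuous. For a standard mollifier $\varrho_\delta$,
$$X(u*\varrho_\delta)(x)=\int\varrho_\delta(x-y)\big[(Xu)(y)+(X(x)-X(y))\cdot\nabla u(y)\big]\,dy ,$$
which tends to $Xu(x)$ locally uniformly. Patch such approximations $u_i$ of $u=\log\beta_v$ with a locally finite partition of unity $\chi_i$ on $O_v$. The error $a_v=\sum\chi_i(u_i-u)$ satisfies
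$$Xa_v=\sum\chi_i\,X(u_i-u)+\sum(X\chi_i)(u_i-u),$$
so sufficiently good local approximations give (3.1).

Put $b_v=e^{\ell_v}$ on $O_v$ and $b_v=0$ elsewhere. This function is continuous by (3.1).

**Step 2: Injectivity up to scale.** Let $x\ne x'$ lie in one open simplex. For its vertices $w$, put $d_w=\log\beta_w(x')-\log\beta_w(x)$, and let $D=\max d_w-\min d_w>0$. We reach $x'$ from $x$ by flowing along each $X_w$ for time $d_w-\min d\le D$. By (3.1),
$$|\ell_v(x')-\ell_v(x)-d_v|\le(m+1)\epsilon D<D/2$$
for each vertex $v$ of the simplex. So the differences $\ell_v(x')-\ell_v(x)$ are not all equal. That is, the vectors $(b_v(x))_v$ and $(b_v(x'))_v$ are not proportional.

**Step 3: Normalizing and flattening.** Choose a smooth unbounded function $\psi$ on $[0,\infty)$ that vanishes on $[0,1]$ and has positive derivative beyond. For each $x$ there is a unique $\lambda(x)>0$ with
$$\sum_v\psi(\lambda(x)b_v(x))=1 .$$
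Each $\psi(\lambda b_v(x))$ is smooth in $(\lambda,x)$, because it vanishes near the points where $b_v=0$. So $\lambda$ is smooth by the implicit function theorem.

Apply Lemma 3.4 to the functions $u_v=\lambda b_v$, and define
$$g(x)=\frac{\sum_v\eta(u_v(x))\,v}{\sum_v\eta(u_v(x))}\in|K| .$$
This map is smooth and sends each open simplex into itself.

Suppose $g(x)=g(x')$. Then $x$ and $x'$ lie in one open simplex, and $\eta(u_v(x'))=\kappa\,\eta(u_v(x))$ for all $v$ and some $\kappa>0$. If $\kappa>1$, then $u_v(x')>u_v(x)$ for every vertex $v$ of that simplex. This contradicts $\sum_v\psi(u_v)=1$ at both points. The case $\kappa<1$ is symmetric. So $u_v(x)=u_v(x')$ for all $v$, and Step 2 gives $x=x'$.

Thus $g$ is injective. It preserves components, so it is surjective by invariance of domain. ∎

*Proof of Theorem 3(2).* By Theorem 2, $W$ is framed homeomorphic to a polyhedron $P\subset\mathbb I^n$, some triangulation of which smoothly triangulates $M$. Proposition 3.5 gives a smooth injection $M\to\mathbb I^n$ with image $P$. By Lemma 3.3, $P\times0$ is framed homeomorphic to the image of a smooth embedding of $M$, and hence so is $W\times0$. This image is a tame tangle by Observation 2.5. ∎

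## 3.3 Low codimension and low dimension

We use the following classical results.

* For a smooth manifold $X$ without boundary of dimension at least 5, concordance classes of smooth structures on its underlying topological manifold correspond to $[X,\mathrm{Top}/O]$. The correspondence is compatible with restriction to open sets and with passage to total spaces of vector bundles. Concordant structures are diffeomorphic [KS1, Essays I and IV].
* In ambient dimension at least 5, normal microbundles of codimension 1 or 2 are unique up to isotopy [Br], [KS2]. By the theorems of Kister and Kneser, an isomorphism between the microbundles of two vector bundles of these ranks is isotopic to a linear one.

*Proof of Theorem 4.* Let $h$ be a framed homeomorphism with $h(W)=W'$.

Suppose $n\le m+2$. If $m\le3$, then homeomorphic $m$-manifolds are diffeomorphic, so assume $m\ge5$. Let $\alpha\in[W,\mathrm{Top}/O]$ classify the smooth structure pulled back from $W'$. Let $p:N\to W$ and $N'\to W'$ be tubular neighborhoods, with $h(N)\subset N'$.

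By the second fact above, $h|_N$ is isotopic, through open embeddings, to a continuous vector bundle isomorphism $L:N\to N'$ covering $h|_W$. The smooth structure pulled back by $L$ has class $p^*\alpha$. It is concordant to the structure pulled back by $h$. The latter is restricted from the contractible cube, so its class is trivial. Since $p$ is a homotopy equivalence, $\alpha$ is trivial, and $W$ is diffeomorphic to $W'$.

If instead $W$ and $W'$ are framed stable, then Theorem 2 and uniqueness of framed PL structures show that they are PL homeomorphic. In dimensions at most 6, PL homeomorphic smooth manifolds are diffeomorphic [HM]. ∎

**Remark 3.6** (Framed isotopy). It is also conjectured in [DD, §3.4.4] that smoothly framed isotopic tame smooth tangles are diffeomorphic. The answer depends on how the ends of an isotopy are specified. If they are specified only up to framed homeomorphism, as for paths of tangle trusses, then a constant path and Theorem 3 give a counterexample. Suppose instead that the two smooth manifolds are regular levels of a smooth total space which is a topological fiber bundle over an interval. Then the region between them is a concordance, and they are diffeomorphic for $m\ge5$ by the first fact above.

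## 3.4 Remaining questions

For $m\ge7$, Theorems 3 and 4 decide faithfulness in every codimension except 3 and 4. By Proposition 3.2, any exotic sphere coming from $D^4$ would give counterexamples in codimension 4. We do not know whether such a sphere exists. The construction gives nothing in codimension 3, since $\operatorname{Diff}_\partial(D^3)$ is contractible by Hatcher's theorem. For $4\le m\le6$, we have not treated arbitrary tame smooth tangles beyond the cases covered by Theorem 4.

The form of faithfulness that survives our counterexamples is the generic one. Theorem 2 makes it precise, and we leave it open.

**Question 3.7** (Generic faithfulness). Let $m\ge7$ and $n\ge m+3$. Are two framed stable $m$-tangles in $\mathbb I^n$ with the same tangle truss diffeomorphic?

# References

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[Br] M. Brown, Locally flat imbeddings of topological manifolds, *Ann. of Math.* 75 (1962), 331–341.

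[Ce] J. Cerf, La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie, *Publ. Math. IHÉS* 39 (1970), 5–173.

[CSS] D. Crowley, T. Schick, W. Steimle, Harmonic spinors and metrics of positive curvature via the Gromoll filtration and Toda brackets, arXiv:1612.04660.

[DD] C. Dorn, C. L. Douglas, Manifold diagrams and tame tangles, arXiv:2208.13758.

[FCT] C. Dorn, C. L. Douglas, Framed combinatorial topology, arXiv:2112.14700.

[GG] M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.

[Gr] D. Gromoll, Differenzierbare Strukturen und Metriken positiver Krümmung auf Sphären, *Math. Ann.* 164 (1966), 353–371.

[GWPL] C. G. Gibson, K. Wirthmüller, A. A. du Plessis, E. J. N. Looijenga, *Topological Stability of Smooth Mappings*, Lecture Notes in Math. 552, Springer, 1976.

[HM] M. W. Hirsch, B. Mazur, *Smoothings of Piecewise Linear Manifolds*, Ann. of Math. Studies 80, 1974.

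[KS1] R. C. Kirby, L. C. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Ann. of Math. Studies 88, 1977.

[KS2] R. C. Kirby, L. C. Siebenmann, Normal bundles for codimension 2 locally flat imbeddings, in *Geometric Topology*, Lecture Notes in Math. 438, Springer, 1975, 310–324.

[Mu] J. R. Munkres, *Elementary Differential Topology*, Ann. of Math. Studies 54, 1966.

[Na] I. Nakai, Topological stability theorem for composite mappings, *Ann. Inst. Fourier* 39 (1989), 459–500.

[SS] M. G. Scharlemann, L. C. Siebenmann, The Hauptvermutung for $C^\infty$ homeomorphisms II, *Compositio Math.* 29 (1974), 253–264.

[SY] M. Shiota, M. Yokoi, Triangulations of subanalytic sets and locally subanalytic manifolds, *Trans. Amer. Math. Soc.* 286 (1984), 727–750.

[Va] A. N. Varchenko, Local topological properties of differentiable mappings, *Izv. Akad. Nauk SSSR Ser. Mat.* 38 (1974), 1037–1090.
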